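\documentclass[11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}_\alpha}
\newcommand{\cG}{\mathcal{G}_\alpha}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\gd}{\dot\gamma}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\step}[2]{\par\medskip\noindent\emph{Step #1: #2.}\ }
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Macroscopic limit of the H\'ebraud--Lequeux model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The H\'ebraud--Lequeux equation describes the distribution of stress in a sheared soft glassy
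material. Benoit, Le Bris and Leli\`evre derived macroscopic equations from it, for a slowly
varying shear rate, after removing its nonlinear diffusion term. We carry out the derivation for
the complete equation and for every value of the coupling parameter. The main ingredient is a
proof that every stationary state with positive fluidity is exponentially stable. The error is of
first order in the ratio of the time scales, uniformly in time after an initial layer, and a
corrected macroscopic equation is accurate to second order. The initial condition is either close
to equilibrium, or arbitrary if the initial shear rate lies in an explicit set, which contains
all large shear rates.
\end{abstract}

\section{Introduction}

\paragraph{Generalities}
We are interested in the equation
\begin{equation}\label{HL}
\partial_t p+a(t)\,\partial_\sigma p
=-\chi p+f(t)\,\delta_0+\alpha f(t)\,\partial_\sigma^2p,
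\qquad f(t)=\int\chi(\sigma)\,p(t,\sigma)\,d\sigma,
\end{equation}
of H\'ebraud and Lequeux~\cite{HL}, with initial condition $p_0$. The unknown $p(t,\cdot)$ is the
probability distribution of a local stress $\sigma\in\R$. The shear rate $a(t)$ is given, $\chi$
is the characteristic function of $\{|\sigma|>\sigma_c\}$, and $\sigma_c>0$ and $\alpha\ge0$ are
constants. The macroscopic quantities are the \emph{fluidity} $f$ and the \emph{stress}
\[
\tau(t)=\int\sigma\,p(t,\sigma)\,d\sigma .
\]
We take $a(t)=\gd(\epsilon t)$ with $\epsilon$ small, and look for closed differential equations
on $f$ and $\tau$ in the macroscopic time $\theta=\epsilon t$.

Benoit, Le Bris and Leli\`evre~\cite{BLL} solved this problem for $\alpha=0$, when \eqref{HL} is
linear, and for a Lipschitz function $\gd$ lying between two positive constants. They obtained two
macroscopic models, each with an error at most $C(1+1/\theta)\epsilon$. They pointed out that
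their derivation does not extend to $\alpha>0$. Here we treat every $\alpha\ge0$. Set
\[
\alpha_c=\frac{\sigma_c^2}{2},\qquad
\cA=\begin{cases}\R\setminus\{0\}&\text{if }0\le\alpha\le\alpha_c,\\
\R&\text{if }\alpha>\alpha_c.\end{cases}
\]
These are exactly the constant shear rates $a$ for which \eqref{HL} has a stationary state
$p_\infty^a$ with positive fluidity. We prove that all these states are exponentially stable. We
deduce that
\begin{equation}\label{intro}
\big\|p(\theta/\epsilon)-p_\infty^{\gd(\theta)}\big\|_{L^1}
\le C\big(e^{-b\theta/\epsilon}+\epsilon\big),\qquad\theta\ge0,
\end{equation}
for every Lipschitz $\gd$ with values in a compact interval of $\cA$, and we derive the
macroscopic equations from this estimate. When $\alpha>\alpha_c$, the shear rate may thus vanish
and change sign.

Estimate \eqref{intro} is proved for all $p_0$ in a neighborhood of $p_\infty^{\gd(0)}$ that does
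not depend on $\epsilon$. It is proved for \emph{arbitrary} $p_0$ when $\gd(0)$ belongs to an
explicit set $\cG$. This set contains $\{|a|\ge100\,\sigma_c\}$ for every $\alpha$. It contains
every $a\ne0$ when $\alpha=0$, so that the macroscopic limit of~\cite{BLL} is a particular case,
and also when $\alpha\ge10^4\sigma_c^2$. For the remaining pairs $(\alpha,\gd(0))$ with
$\gd(0)\neq0$, which form a bounded set, we do not know whether the restriction on $p_0$ can be
removed.

\paragraph{The model and earlier work}
In \eqref{HL}, a block of material is loaded elastically by the flow. Beyond the threshold
$\sigma_c$ it relaxes to zero stress at rate one. Each relaxation perturbs the other blocks, and
this is represented by a diffusion whose coefficient is proportional to the fluidity. The term
discarded in~\cite{BLL} is therefore the only interaction in the model. It is responsible for the
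transition between a jammed phase $\alpha<\alpha_c$ and a liquid phase $\alpha>\alpha_c$.

The Cauchy problem and the stationary states for $\alpha>0$ were studied by Canc\`es, Catto and
Gati~\cite{CCG}. Canc\`es and Le Bris~\cite{CL} obtained convergence to equilibrium by an entropy
method. Gim\'enez et al.~\cite{GMVA} proved a stability result for the fixed points and stated
conjectures based on simulations. For a constant shear rate our results may overlap with these two
works in particular regimes. To our knowledge, neither gives stability for all values of the
parameters, or a macroscopic limit. The case $a=0$, $\alpha<\alpha_c$, which $\cA$ excludes, is of
a different nature: the material ages and remembers its initial state~\cite{SOB}.

Stability cannot be taken for granted in such models. Bouchaud, Gualdi, Tarzia and
Zamponi~\cite{BGTZ} found oscillatory instabilities in a variant of \eqref{HL} with additional
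time scales. They computed its dispersion relation in the limit of instantaneous yielding, and
reported that the instability is absent from the original model. Lemmata~\ref{lem:Phi}
and~\ref{lem:nozero} below give the dispersion relation of \eqref{HL} and prove that it never has
an unstable root.

Several of our tools are borrowed. Doeblin's argument is used for renewal equations
in~\cite{BCG,Gabriel} and is combined with a perturbation argument for nonlinear neuron models
in~\cite{CY}. The reduction of stability to the zeros of a Laplace transform appears
in~\cite{BLL} for $\alpha=0$, and in~\cite{Cormier} for integrate-and-fire models. The way we
write the equation for a difference of two solutions is that of the uniqueness proof
in~\cite{CCG}.

\paragraph{Plan of the article}
Section~\ref{sec:stat} describes the stationary states, and Section~\ref{sec:prop} collects
properties of the time-dependent solutions. Linear stability at constant shear rate is proved in
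Section~\ref{sec:const} (Theorem~\ref{th:lin}). Section~\ref{sec:slow} deals with the nonlinear
equation and a slowly varying shear rate (Theorem~\ref{th:slow}). The macroscopic equations are
obtained in Section~\ref{sec:macro} (Theorems~\ref{th:mac1} and~\ref{th:mac2}).

We write $\pair{\varphi}{q}=\int\varphi\,dq$, and $\|q\|$ for the total variation norm, which is
the $L^1$ norm when $q$ is a function. The space of integrable functions with integral zero is
$L^1_0$. We will use that a Gaussian law of variance $v$, whatever its mean, gives mass at least
$\erfc(\sigma_c/\sqrt{2v})$ to $\{|\sigma|>\sigma_c\}$.

\section{Stationary states}\label{sec:stat}

We first regard the diffusion coefficient as a free parameter. For $D>0$ and $a\in\R$, consider
\[
B=D\partial_\sigma^2-a\partial_\sigma-\chi
\]
on $L^1(\R)$, with domain $W^{2,1}(\R)$. It is a lower order perturbation of the heat operator and
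generates a positive analytic semigroup. If $q\ge0$, then $e^{tB}q$ is at least $e^{-t}$ times the
convolution of $q$ with a Gaussian of variance $2Dt$, and
$\frac{d}{dt}\int e^{tB}q=-\pair{\chi}{e^{tB}q}$. Hence $\|e^B\|<1$, and
$\lambda-B:W^{2,1}\to L^1$ is an isomorphism for $\re\lambda\ge0$.

Let $G$ be the integrable solution of $-BG=\delta_0$. With $H_0=\frac12e^{-|\sigma|}$, it is given
by
\[
DG=H_0+(-B)^{-1}(DH_0-aH_0'-\chi H_0),
\]
so that $G\in W^{1,1}$ depends smoothly on $(D,a)$. Integration gives $\pair\chi G=1$. We define
\begin{equation}\label{def:nu}
\nu=\delta_0+DG''=aG'+\chi G,\qquad
\Phi(\lambda)=\int(\lambda-B)^{-1}\nu\quad(\re\lambda\ge0).
\end{equation}
The function $\nu$ is integrable and $\int\nu=1$.

For explicit computations we use the variable $x=\pm\sigma/\sqrt D$, with the sign of $a$. This
change affects neither $\Phi$ nor the mass of the negative part $\nu^-$. It replaces
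$(D,a,\sigma_c)$ by $(1,2c,\ell)$, where
\[
c=\frac{|a|}{2\sqrt D},\qquad \ell=\frac{\sigma_c}{\sqrt D}.
\]
Set $w_0=\sqrt{1+c^2}$. Then $G=e^{cx}g$, where $-g''+(c^2+\chi)g=\delta_0$. The function $g$ is
even and positive, and it equals $g(\ell)e^{-w_0(|x|-\ell)}$ for $|x|\ge\ell$. Solving on
$(0,\ell)$ and using $2g'(0^+)=-1$, we find
\begin{equation}\label{gl}
2g(\ell)=\frac1{c\sinh c\ell+w_0\cosh c\ell}.
\end{equation}

\begin{lemma}\label{lem:nu}
We have $\displaystyle\|\nu^-\|\le\frac{\min(D,|a|\sigma_c)}{D+a^2}$.
\end{lemma}

\begin{proof}
For $|x|>\ell$, $G$ is an exponential and $\nu=G''\ge0$. On each of $(-\ell,0)$ and $(0,\ell)$, we
have $\nu=2cG'$ and $G'$ is a multiple of $e^{2cx}$. Moreover $G'(-\ell)>0$ and
$G'(\ell)=-(w_0-c)G(\ell)<0$. Thus $\nu^-$ is supported in $[0,\ell]$ and has mass
$|G'(\ell)|(1-e^{-2c\ell})$. From $1=\pair\chi G\ge G(\ell)/(w_0-c)$ we get
$|G'(\ell)|\le(w_0-c)^2\le(1+4c^2)^{-1}$. Therefore $\|\nu^-\|\le\min(1,2c\ell)/(1+4c^2)$, which
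is the claim.
\end{proof}

To compute $\Phi$, we introduce the following functions of $\lambda$:
\[
z=\sqrt{c^2+\lambda},\quad w=\sqrt{1+c^2+\lambda},\quad
P=z\tanh z\ell,\quad Q=z\coth z\ell,\quad E=\frac{\cosh c\ell}{\cosh z\ell}.
\]
Let $P_0\ge0$ and $Q_0>0$ be the values of $P$ and $Q$ at $\lambda=0$. Note that $PQ=z^2=w^2-1$
and $P_0Q_0=c^2$. For $s>0$, put $\mu_s=c^2+s^2\pi^2/\ell^2$ and
$\beta_s=\frac2\ell(1-c^2/\mu_s)>0$. The classical expansions of $\tanh$, $\coth$ and $\cosh$ give
\begin{equation}\label{series}
\begin{gathered}
P_1:=\frac{P-P_0}{\lambda}=\sum_{n\ge1}\frac{\beta_{n-1/2}}{\lambda+\mu_{n-1/2}},\qquad
Q_1:=\frac{Q-Q_0}{\lambda}=\sum_{n\ge1}\frac{\beta_n}{\lambda+\mu_n},\\
E=\prod_{n\ge1}\frac{\mu_{n-1/2}}{\lambda+\mu_{n-1/2}}.
\end{gathered}
\end{equation}
In particular,
\begin{equation}\label{realparts}
\re P\ge P_0,\quad\re Q\ge Q_0,\quad\re w\ge w_0,\quad|E|\le1\qquad\text{for }\re\lambda\ge0.
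\end{equation}

\begin{lemma}[Dispersion function]\label{lem:Phi}
Set $\rho=P_0+w_0$ and
\[
X=1+\frac{Q_1}{Q+w},\qquad Y=\frac{P_1}{(w+w_0)(P+w)},\qquad Z=\frac{\rho E}{P+w}.
\]
Then, for $\re\lambda\ge0$,
\begin{equation}\label{disp}
\rho\,(1+\lambda)\,\Phi(\lambda)=\rho+Y+2P_0\,X\,\frac{1-Z}{\lambda},
\end{equation}
the singularity at $\lambda=0$ being removable. In particular, $(1+\lambda)\Phi(\lambda)\ge1$ for
real $\lambda\ge0$.
\end{lemma}

\begin{proof}
By analyticity and continuity, it is enough to consider real $\lambda>0$.

\step1{Reduction to boundary terms}
Let $\phi\in W^{2,\infty}(\R)$ solve
\begin{equation}\label{eq:phi}
\phi''+2c\phi'=\lambda\phi+\chi(\phi-1).
\end{equation}
This means $(\lambda-B^*)(1-\phi)=\lambda$. Hence, with $v=\phi''$,
\[
\lambda\Phi=\int\nu\,(1-\phi)=1-\phi(0)-\int Gv .
\]
Away from $0$ and $\pm\ell$ we have $B^*v=\lambda v$ and $BG=0$. There, $\lambda Gv=W'$ with
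$W=G(v'+2cv)-G'v$. The jump of $W$ at $0$ is $v(0)=\lambda\phi(0)-2c\phi'(0)$. By \eqref{eq:phi},
the jumps of $v$ and $v'+2cv$ at $\pm\ell$ are $\pm(\phi-1)$ and $\pm\phi'$. Since
$\lambda\int Gv$ is minus the sum of the jumps of $W$,
\begin{equation}\label{boundary}
\lambda^2\Phi=\lambda-2c\phi'(0)+\big[G'\big]_{-\ell}^{\ell}
+\big[G\phi'-G'\phi\big]_{-\ell}^{\ell}.
\end{equation}

\step2{Computation of the boundary terms}
The function $\psi=e^{cx}\phi$ solves $-\psi''+(z^2+\chi)\psi=\chi e^{cx}$. On each half-line
$\pm x>\ell$, it is the sum of $e^{cx}/(1+\lambda)$ and of a multiple of $e^{-w|x|}$. Matching its
even and odd parts at $x=\ell$, we obtain for $|x|\le\ell$
\[
\psi=h_e\cosh c\ell\,\frac{\cosh zx}{\cosh z\ell}+h_o\sinh c\ell\,\frac{\sinh zx}{\sinh z\ell},
\]
where
\[
h_e=\frac{P_0+w}{(1+\lambda)(P+w)},\qquad h_o=\frac{Q_0+w}{(1+\lambda)(Q+w)}.
\]
We now use \eqref{gl} and the identity $G\phi'-G'\phi=g\psi'-g'\psi-2cg\psi$. They give
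\begin{gather*}
c\phi'(0)=P_0E\,(Qh_o-Q_0h_e),\qquad\big[G'\big]_{-\ell}^\ell=\frac{P_0-w_0}{\rho},\\
\big[G\phi'-G'\phi\big]_{-\ell}^\ell=\frac{(P+w_0)h_e-2P_0h_o}{\rho}.
\end{gather*}

\step3{Factorization}
We multiply \eqref{boundary} by $\rho(1+\lambda)$ and insert the four identities
\begin{align*}
(1+\lambda)(\rho\lambda+P_0-w_0)&=\rho\lambda^2+2P_0\lambda+P_0-w_0,\\
(1+\lambda)(P+w_0)h_e&=\rho+\frac{(P-P_0)(w-w_0)}{P+w}=\rho+\lambda^2Y,\\
(1+\lambda)h_o&=1+\lambda-\lambda X,\\
(1+\lambda)(Qh_o-Q_0h_e)&=\frac{\lambda X}{P+w}.
\end{align*}
The first three are immediate. For the last one, note that $Q(P+w)=w(Q+w)-1$. Its left-hand side,
multiplied by $P+w$, is therefore
\[
w(Q_0+w)-\frac{Q_0+w}{Q+w}-c^2-Q_0w=1+\lambda-\frac{Q_0+w}{Q+w}=\lambda X .
\]
The result is $\rho(1+\lambda)\lambda^2\Phi=\rho\lambda^2+\lambda^2Y+2P_0\lambda X(1-Z)$, which is
\eqref{disp}. For real $\lambda>0$ we have $X,Y>0$ and $Z\le1$, whence the last assertion.
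\end{proof}

We return to \eqref{HL}. The existence and uniqueness statement in the next lemma is
known~\cite{BLL,CCG}. We include its proof, which also gives the regularity we need.

\begin{lemma}\label{lem:stat}
For a constant shear rate $a$, equation \eqref{HL} has a stationary probability solution with
positive fluidity if and only if $a\in\cA$. This solution $p_\infty^a$ is unique. Denote its
fluidity and stress by $f_\infty(a)$ and $\tau_\infty(a)$, and set
\[
\nu_a=\delta_0+\alpha\,\partial_\sigma^2p_\infty^a,\qquad
\kappa(a)=\frac{a}{f_\infty(a)\,\tau_\infty(a)}.
\]
Then $p_\infty^a$ and $\nu_a$ depend smoothly on $a\in\cA$ for the norm $\|\cdot\|$, and
\begin{equation}\label{tauinf}
\tau_\infty(a)=a+\pair{\sigma(1-\chi)}{p_\infty^a}.
\end{equation}
The function $\kappa$, extended by continuity at $0$ if $0\in\cA$, is smooth and positive.
\end{lemma}

\begin{proof}
Let $\alpha=0$. If $a=0$, the equation $\chi p=f\delta_0$ forces $f=0$. If $a>0$, integrating the
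stationary equation gives
\[
p_\infty^a(\sigma)=\frac{e^{-(\sigma-\sigma_c)_+/a}}{\sigma_c+a}\,\mathbf 1_{\sigma>0},
\]
and the case $a<0$ follows by reflection. Here $\nu_a=\delta_0$.

Let $\alpha>0$. The stationary states with $f>0$ are the functions $fG$, where $D=\alpha f$ solves
\[
\Lambda(D,a):=D\int G=\alpha.
\]
The function $H=DG$ satisfies $-H''+D^{-1}(aH'+\chi H)=\delta_0$. Differentiating in $D$ gives
$-B\,\partial_DH=\nu$, so that $\partial_D\Lambda=\Phi(0)\ge1$. For $a=0$, the explicit form of
$G$ gives $\Lambda=D+\sigma_c\sqrt D+\alpha_c$. For $a>0$, integrating the equation of $G$ gives
$aG-DG'\le1$, hence $aG\le1$ because $G$ is bounded. Thus $\Lambda\le D(1+2\sigma_c/|a|)$ for all
$a\ne0$. It follows that $\Lambda=\alpha$ has a root $D>0$ exactly when $a\in\cA$. This root is
unique and smooth in $a$, and $\nu_a$ is the corresponding function $\nu$ of \eqref{def:nu}.

In both cases, multiplying the stationary equation by $\sigma$ gives
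$\pair{\sigma\chi}{p_\infty^a}=a$, which is \eqref{tauinf}. The last term of \eqref{tauinf} has
the sign of $a$. This is clear for $\alpha=0$, and for $\alpha>0$ it holds because $p_\infty^a$ is
$e^{a\sigma/2D}$ times a positive even function. Hence $\tau_\infty(a)/a\ge1$, and the assertion
on $\kappa$ follows.
\end{proof}

\section{Properties of the solution}\label{sec:prop}

The shear rate is continuous from now on. By a \emph{solution} of \eqref{HL} we mean a weakly
continuous family of probability measures which satisfies the equation in the sense of
distributions. Our estimates hold for every solution and do not rely on uniqueness.

For $\alpha>0$, existence is provided by \cite[Theorem~1.1]{CCG}: if $p_0$ is a bounded
probability density with finite first moment and $\pair\chi{p_0}>0$, then for each $T$ there is a
unique solution in $L^\infty(0,T;L^1\cap L^2)\cap L^2(0,T;H^1)$, and it is continuous with values
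in $L^1$. For $\alpha=0$, existence and uniqueness follow from the next construction.

We will work with the linear equation
\begin{equation}\label{lin}
\partial_tq+a(t)\,\partial_\sigma q-D(t)\,\partial_\sigma^2q=-\chi q+\pair\chi q\,\nu(t)+F(t).
\end{equation}
Here $D\ge0$ is bounded and measurable, $\nu$ and $F$ are locally bounded measurable families of
finite signed measures, and $\nu(t)$ has mass one. Let $U(t,s)$ be the convolution with the
Gaussian law of mean $\int_s^ta$ and variance $2\int_s^tD$ (a Dirac mass if the variance is zero).
Set
\[
J(t)q=(1-\chi)q+\pair\chi q\,\nu(t).
\]
This operator preserves mass and its norm is at most $\|\nu(t)\|$. By Fourier transform in
$\sigma$, equation \eqref{lin} is equivalent, for weakly continuous families of finite measures,
to
\begin{equation}\label{duhamel}
q(t)=e^{-(t-s)}U(t,s)q(s)+\int_s^te^{-(t-r)}U(t,r)\big(J(r)q(r)+F(r)\big)\,dr .
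\end{equation}
Integrals of measures are understood setwise. Iteration shows that the unique solution is
$q(t)=S(t,s)q(s)+\int_s^tS(t,r)F(r)\,dr$, with the propagator
\begin{equation}\label{picard}
S(t,s)=e^{-(t-s)}\sum_{n\ge0}\int_{s<r_1<\dots<r_n<t}
U(t,r_n)J(r_n)\cdots J(r_1)U(r_1,s)\,dr_1\cdots dr_n .
\end{equation}
It preserves mass, it is positive if $\nu\ge0$, and
\begin{equation}\label{crude}
\|S(t,s)\|\le\exp\Big((t-s)\big(\sup_{[s,t]}\|\nu\|-1\big)\Big).
\end{equation}
We denote by $\|S(t,s)\|_0$ its norm on the measures of mass zero.

\begin{lemma}[Equation for the deviation]\label{lem:dev}
Let $a(\cdot)$ be Lipschitz with values in $\cA$, and let $p$ solve \eqref{HL}. Then
$q(t)=p(t)-p_\infty^{a(t)}$ solves \eqref{lin} with
\[
D(t)=\alpha f(t),\qquad\nu(t)=\nu_{a(t)},\qquad F(t)=-\dot a(t)\,\partial_ap_\infty^{a(t)}.
\]
Both $q(t)$ and $F(t)$ have mass zero.
\end{lemma}

\begin{proof}
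Subtract the stationary equation from \eqref{HL}, and use
$f\partial_\sigma^2p-f_\infty\partial_\sigma^2p_\infty^a
=f\partial_\sigma^2q+\pair\chi q\,\partial_\sigma^2p_\infty^a$.
\end{proof}

We call the propagator with these coefficients \emph{the propagator associated with $p$}. No term
has been neglected: the nonlinearity is entirely contained in $D(t)$.

\begin{lemma}[Lower bounds on the fluidity]\label{lem:low}
Let $\hat S$ be the propagator of \eqref{lin} when $\nu(t)$ is a fixed probability measure
$\hat\nu$, and let $\mu$ be a probability measure.
\begin{itemize}
\item[(i)] If $|a|\ge m>0$ on $[s,t]$ and $t-s=1+4\sigma_c/m$, then
$\pair\chi{\hat S(t,s)\mu}\ge\frac14e^{-(t-s)}$.
\item[(ii)] If $D\ge D_0>0$ on $[s,t]$ and $t-s=1$, then
$\pair\chi{\hat S(t,s)\mu}\ge e^{-1}\erfc\big(\sigma_c/(2\sqrt{D_0})\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
All the terms of \eqref{picard} are positive. The term $n=0$ gives (ii). The term $n=1$ gives
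\[
\pair\chi{\hat S(t,s)\mu}\ge e^{-(t-s)}\iint\Big(\int_s^t\pair\chi{U(r,s)\delta_x}\,
\pair\chi{U(t,r)\delta_y}\,dr\Big)\mu(dx)\,\hat\nu(dy).
\]
Each factor in the inner integral is at least $\frac12$, unless the corresponding mean,
$x+\int_s^ra$ or $y+\int_r^ta$, lies in $[-\sigma_c,\sigma_c]$. For each factor this happens on a
set of times $r$ of measure at most $2\sigma_c/m$. The inner integral is therefore at least
$\frac14$.
\end{proof}

In the liquid phase, there is also a bound that does not involve the shear rate.

\begin{lemma}[Fluidity in the liquid phase]\label{lem:liquid}
Let $\alpha>\alpha_c$ and $d=(\sqrt\alpha-\sqrt{\alpha_c})^2$. Every solution of \eqref{HL}
satisfies
\[
\alpha f(t)\ge d-2\alpha\exp\Big(-\frac12\int_0^tf\Big).
\]
In particular, $\alpha f_\infty(a)\ge d$ for all $a\in\R$.
\end{lemma}

\begin{proof}
Fix $t_*>0$, and put $x(t)=\int_{t_*}^ta$ and $R=\sqrt{2\alpha}>\sigma_c$. Let $\zeta$ be a
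nonnegative mollifier in $\sigma$, and define
\[
k(t,r)=\int_{x(t)-r}^{x(t)+r}(\zeta*p)(t,\sigma)\,d\sigma,\qquad0\le r\le R.
\]
This function is smooth in $r$ and Lipschitz in $t\in[0,t_*]$. Dropping the term $-\chi p$ in
\eqref{HL}, we find $\partial_tk-\alpha f\partial_r^2k\le f$. The function
\[
\bar k(t,r)=1-\Big(1-\frac rR\Big)^2+2\exp\Big(-\frac12\int_0^tf\Big)\cos\frac rR
\]
satisfies the corresponding equality. Since $k\le1$, $k(t,0)=0$ and $2\cos1>1$, we have
$k\le\bar k$ at $t=0$, at $r=0$ and at $r=R$. An integration by parts then shows that
$\int_0^R(k-\bar k)_+^2\,dr$ is nonincreasing, so $k\le\bar k$ everywhere. If $\sigma_c<r<R$ and
the support of $\zeta$ is small enough, then $1-f(t_*)\le k(t_*,r)\le\bar k(t_*,r)$. We let
$r\downarrow\sigma_c$ and use $\alpha(1-\sigma_c/R)^2=d$.
\end{proof}

\begin{lemma}[Equation for the stress]\label{lem:tau}
If $p_0$ has a finite first moment, so does $p(t)$, and
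\[
\dot\tau+\tau=a(t)+\pair{\sigma(1-\chi)}{p(t)}\qquad\text{for almost all }t.
\]
\end{lemma}

\begin{proof}
The solution satisfies \eqref{duhamel} with $D=\alpha f$, $\nu=\delta_0$ and $F=0$. In this case
$Jp$ is a probability measure on $[-\sigma_c,\sigma_c]$. Hence the first moment is finite and
\[
\tau(t)=e^{-t}\Big(\tau(0)+\int_0^ta\Big)
+\int_0^te^{-(t-r)}\Big(\pair{\sigma(1-\chi)}{p(r)}+\int_r^ta\Big)\,dr .
\]
It remains to differentiate.
\end{proof}

\section{Longtime behavior for a constant shear rate}\label{sec:const}

The linearization of \eqref{HL} at $p_\infty^a$ is $\partial_tq=\cL_aq$, where
\begin{equation}\label{def:L}
\cL_aq=\alpha f_\infty(a)\,\partial_\sigma^2q-a\,\partial_\sigma q-\chi q+\pair\chi q\,\nu_a .
\end{equation}
When $\alpha=0$ or $a=0$, $\nu_a$ is a probability measure and this is the forward equation of a
Markov process. In all other cases $\nu_a$ changes sign. Stability nevertheless always holds.

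\begin{theorem}\label{th:lin}
For every $\alpha>0$ and every $a\in\cA$, there exist $b,C>0$ such that
\[
\|e^{t\cL_a}q\|\le Ce^{-bt}\|q\|\qquad\text{for all }q\in L^1_0\text{ and }t\ge0.
\]
\end{theorem}

The theorem rests on the following lemma.

\begin{lemma}\label{lem:nozero}
For every $D>0$ and $a\in\R$, the function $\Phi$ has no zero in $\{\re\lambda\ge0\}$.
\end{lemma}

\begin{proof}
Let $\Psi(\lambda)$ be the right-hand side of \eqref{disp}. In the first three steps we take
$\lambda=i\xi$ with $\xi>0$, and prove that $\im\Psi(i\xi)<0$. By \eqref{series}, the arguments of
$P_1$ and $Q_1$ lie in $(-\frac\pi2,0)$. Those of $P-P_0$, $Q-Q_0$ and $Q$ thus lie in
$(0,\frac\pi2)$. Also
\[
0<\arg w<\frac\pi4,\qquad\re w\ge1,\qquad0<\im w\le\frac\xi2 .
\]

\step1{The term $Y$}
Let $\varphi=\arg(P-P_0)$. Since $P+w=(P-P_0)+P_0+w$, we have
$0<\arg(P+w)\le\max(\varphi,\frac\pi4)$. The number
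\[
\varphi-\frac\pi2-\arg(w+w_0)-\arg(P+w),
\]
which is an argument of $Y$, therefore lies in $(-\pi,0)$. Hence $\im Y<0$.

\step2{The argument of $X$}
Write $\mu=\mu_{1/2}$ and $\vartheta=\arg(\lambda+\mu)\in(0,\frac\pi2)$. We claim that
\begin{equation}\label{argX}
-\vartheta<\arg X<0 .
\end{equation}
The argument of $Q_1/(Q+w)$ lies in $(-\pi,0)$, so $\im X<0$. It is thus enough to show that
$\im\big((\lambda+\mu)X\big)>0$. Set
\[
M=(\lambda+\mu)Q_1=Q-Q_0+\mu Q_1 .
\]
Since $\mu<\mu_n$ for $n\ge1$, \eqref{series} gives $\im M>0$ and $\re M>0$. The function $Q$
vanishes at $\lambda=-\mu$, where $z\ell=i\pi/2$. Using \eqref{series} again,
\[
\mu\re Q_1(i\xi)\le\mu\,Q_1(-\mu)=Q_0,
\]
and therefore $\re M\le\re Q$. It follows that
\begin{equation}\label{imX}
\im\big((\lambda+\mu)X\big)=\xi+\im\frac M{Q+w}
\ge\xi-\frac{\re Q\,(\im Q+\xi/2)}{(1+\re Q)^2}.
\end{equation}
To estimate $2\re Q\,\im Q=\im(Q^2)$, we write
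\[
Q^2=z^2+\frac{z^2}{\sinh^2z\ell}
=z^2+\frac1{\ell^2}\prod_{n\ge1}\Big(1+\frac{\ell^2z^2}{n^2\pi^2}\Big)^{-2}.
\]
On $\{\re z^2\ge0\}$, the derivative of the last term with respect to $z^2$ has modulus at most
$2\sum_n(n\pi)^{-2}=\frac13$. This term is real at $z^2=c^2$, so $\im(Q^2)\le\frac43\xi$. The
right-hand side of \eqref{imX} is thus at least
\[
\xi\Big(1-\frac{\frac23+\frac12\re Q}{(1+\re Q)^2}\Big)>0 .
\]
This proves \eqref{argX}.

\step3{The oscillating term}
By \eqref{realparts}, $|Z|\le|E|$. Keeping only the first factor of the product in \eqref{series},
we get $|Z|\le\mu/|\lambda+\mu|=\cos\vartheta$. Together with \eqref{argX}, this yields
\[
\re\big(X(1-Z)\big)\ge|X|\cos\vartheta-|X|\,|Z|\ge0 .
\]
Consequently
\[
\im\Psi(i\xi)=\im Y-\frac{2P_0}\xi\re\big(X(1-Z)\big)<0 .
\]

\step4{Maximum principle}
The function $\im\Psi$ is harmonic in the quadrant $\{\re\lambda>0,\ \im\lambda>0\}$ and
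continuous on its closure. It tends to zero at infinity, because $P_1$, $X$ and $Z$ are bounded
and $|w|\to\infty$. It vanishes on the real half-axis and is negative on the imaginary one. It is
therefore negative in the quadrant. Finally,
$\Psi(\bar\lambda)=\overline{\Psi(\lambda)}$, and $\Psi\ge\rho$ on $[0,\infty)$ by
Lemma~\ref{lem:Phi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lin}]
Take $D=\alpha f_\infty(a)$, so that $\cL_aq=Bq+\pair\chi q\,\nu$. As a bounded perturbation of
$B$, this operator generates an analytic semigroup on $L^1$, and the semigroup leaves $L^1_0$
invariant.

Let $\re\lambda\ge0$, $R=(\lambda-B)^{-1}$ and $h\in L^1_0$. By Lemma~\ref{lem:nozero} we may set
\[
y=-\frac1{\Phi(\lambda)}\int Rh,\qquad q=Rh+y\,R\nu .
\]
Then $\int q=0$. Integrating $(\lambda-B)q=h+y\nu$ gives $\pair\chi q=y$, so that
$(\lambda-\cL_a)q=h$. Conversely, if $q\in L^1_0$ and $(\lambda-\cL_a)q=0$, then
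$q=\pair\chi q\,R\nu$. Integration gives $\pair\chi q\,\Phi(\lambda)=0$, whence $q=0$.

The spectrum of $\cL_a$ on $L^1_0$ is thus contained in $\{\re\lambda<0\}$. By analyticity its
intersection with $\{\re\lambda\ge-1\}$ is compact, so the spectral bound is negative. The growth
bound of an analytic semigroup equals its spectral bound \cite[Corollary~IV.3.12]{EN}, and the
theorem follows.
\end{proof}

\section{Longtime convergence for a slowly varying shear rate}\label{sec:slow}

Let $\cG$ be the set of all $a\ne0$ for which at least one of the following conditions holds, with
$d$ as in Lemma~\ref{lem:liquid}:
\begin{itemize}
\item[(G1)] $|a|\ge100\,\sigma_c$;
\item[(G2)] $\alpha\le10^{-2}a^2e^{-8\sigma_c/|a|}$;
\item[(G3)] $\alpha\ge10^4\sigma_c^2$;
\item[(G4)] $\alpha>\alpha_c$ and
$|a|\le\dfrac{d}{20\,\sigma_c}\erfc\Big(\dfrac{\sigma_c}{\sqrt{2d}}\Big)$.
\end{itemize}
The numerical constants have not been optimized.

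\begin{theorem}\label{th:slow}
Let $\alpha\ge0$ and let $K\subset\cA$ be a compact interval. There exists $\delta>0$, depending
only on $\alpha$, $\sigma_c$ and $K$, with the following property. Let $\gd:[0,\infty)\to K$ be
Lipschitz with constant $L_{\gd}$, and let $p_0$ be a probability measure. Assume that
\begin{equation}\label{hyp}
\big\|p_0-p_\infty^{\gd(0)}\big\|\le\delta\qquad\text{or}\qquad\gd(0)\in\cG .
\end{equation}
Then, for all $\epsilon>0$ and $\theta\ge0$, every solution $p_\epsilon$ of \eqref{HL} with
$a(t)=\gd(\epsilon t)$ and initial condition $p_0$ satisfies
\begin{equation}\label{main}
\big\|p_\epsilon(\theta/\epsilon)-p_\infty^{\gd(\theta)}\big\|
\le C\Big(e^{-b\theta/\epsilon}\big\|p_0-p_\infty^{\gd(0)}\big\|+L_{\gd}\,\epsilon\Big).
\end{equation}
The constants $b,C>0$ depend only on $\alpha$, $\sigma_c$, $K$ and, in the second case of
\eqref{hyp}, on $\gd(0)$.
\end{theorem}

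The proof uses three lemmata on the propagator over a time interval of fixed length.

\begin{lemma}[Perturbed Doeblin estimate]\label{lem:doeblin}
Let $S$ be the propagator of \eqref{lin}. Assume that $\|\nu(t)-\hat\nu\|\le\Delta$ on $[s,s+T]$
for some probability measure $\hat\nu$.
\begin{itemize}
\item[(i)] If $|a|\ge m>0$ on this interval and $T=2+4\sigma_c/m$, then
\[
\|S(s+T,s)\|_0\le e^{\Delta T}-0.058\,e^{-4\sigma_c/m}.
\]
\item[(ii)] If $D\ge D_0>0$ on this interval and $T=2$, then
\[
\|S(s+T,s)\|_0\le e^{\Delta T}-0.23\,\erfc\big(\sigma_c/(2\sqrt{D_0})\big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $\hat S$ be the propagator with the same $a$ and $D$, and with $\hat\nu$ in place of $\nu$.
Comparing the series \eqref{picard} term by term gives
\[
\|S(s+T,s)-\hat S(s+T,s)\|\le e^{-T}\sum_{n\ge0}\frac{T^n}{n!}\big((1+\Delta)^n-1\big)
=e^{\Delta T}-1 .
\]
Let $\beta$ be the lower bound in the corresponding part of Lemma~\ref{lem:low}, and let $\mu$ be
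a probability measure. For $r\in[s+T-1,s+T]$, that lemma, applied on $[r-T+1,r]$, gives
$\pair\chi{\hat S(r,s)\mu}\ge\beta$. By \eqref{duhamel},
\[
\hat S(s+T,s)\mu\ge\beta\int_{s+T-1}^{s+T}e^{-(s+T-r)}\,U(s+T,r)\hat\nu\,dr .
\]
The right-hand side does not depend on $\mu$ and has mass $\beta(1-e^{-1})$. Applying this to the
positive and negative parts of a measure of mass zero, we obtain
$\|\hat S(s+T,s)\|_0\le1-\beta(1-e^{-1})$. Both claims follow, since $e^{-1}(1-e^{-1})>0.232$.
\end{proof}

In the next two lemmata, $p$ is any solution of \eqref{HL} with a Lipschitz shear rate $a(\cdot)$
taking values in $K$. As in Lemma~\ref{lem:dev}, $q=p-p_\infty^{a(t)}$, and $S$ is the associated
propagator. The constants depend neither on $p$ nor on the function $a(\cdot)$.

\begin{lemma}[Contraction near equilibrium]\label{lem:local}
There exist $T,\varrho>0$ and $k\in(0,1)$ such that $\|S(s+T,s)\|_0\le k$ whenever
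$|a(t)-a(s)|\le\varrho$ and $\|q(t)\|\le\varrho$ for all $t\in[s,s+T]$.
\end{lemma}

\begin{proof}
If $\alpha=0$, we apply Lemma~\ref{lem:doeblin}(i) with $\hat\nu=\delta_0$, $\Delta=0$ and
$m=\min_K|a|$.

Assume $\alpha>0$. Two Gaussian laws with means $m_1,m_2$ and variances $v_1,v_2\ge v$ are at
distance at most $|m_1-m_2|/\sqrt v+|v_1-v_2|/v$, as one sees by differentiating the density in
its parameters. Consider two sets of coefficients $(a,D,\nu)$ and
$(\tilde a,\tilde D,\tilde\nu)$ on $[s,s+T]$, with $D,\tilde D\ge D_0>0$. For
$s\le r\le t\le s+T$,
\[
\|U(t,r)-\tilde U(t,r)\|\le\sqrt{\frac T{2D_0}}\,\sup|a-\tilde a|+\frac1{D_0}\sup|D-\tilde D| .
\]
Formula \eqref{duhamel} and Gronwall's lemma then give
\begin{equation}\label{cont}
\|S(s+T,s)-\tilde S(s+T,s)\|
\le C\sup_{[s,s+T]}\big(|a-\tilde a|+|D-\tilde D|+\|\nu-\tilde\nu\|\big),
\end{equation}
where $C$ depends only on $T$, on $D_0$ and on a bound for $\|\nu\|$ and $\|\tilde\nu\|$.

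For $a\in K$, let $S_a(t)$ be the semigroup with the constant coefficients
$(a,\alpha f_\infty(a),\nu_a)$. It coincides with $e^{t\cL_a}$ on $L^1$, and it maps measures into
$L^1$ for $t>0$. By Theorem~\ref{th:lin}, $\|S_a(T_a)\|_0<\frac12$ for some $T_a$. By
\eqref{cont}, $\|S_{a'}(T_a)\|_0<\frac12$ for all $a'$ near $a$. A finite covering of $K$, the
semigroup property and \eqref{crude} yield a single $T$ such that $\|S_a(T)\|_0\le\frac14$ for all
$a\in K$.

Under the assumptions of the lemma,
$|f(t)-f_\infty(a(s))|\le\|q(t)\|+C|a(t)-a(s)|$. The coefficients of $S$ on $[s,s+T]$ are thus
within $C\varrho$ of those of $S_{a(s)}$. For $\varrho$ small, \eqref{cont} applies with
$D_0=\frac\alpha2\min_Kf_\infty$ and gives the result with $k=\frac12$.
\end{proof}

\begin{lemma}[Contraction for arbitrary data]\label{lem:global}
Let $a_*\in K\cap\cG$. There exist $t_0\ge0$, $T',\varrho'>0$ and $k'\in(0,1)$ such that
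$\|S(s+T',s)\|_0\le k'$ whenever $s\ge t_0$ and $|a(t)-a_*|\le\varrho'$ on $[0,s+T']$.
\end{lemma}

\begin{proof}
Put $\eta=\|\nu_{a_*}^-\|$ and $\hat\nu=\nu_{a_*}^+/(1+\eta)$. Then $\hat\nu$ is a probability
measure and $\|\nu_{a_*}-\hat\nu\|=2\eta$. By taking $\varrho'$ small, we may use
Lemma~\ref{lem:doeblin} with $\Delta$ as close to $2\eta$ as we wish. It is therefore enough to
check that one of its bounds is strictly less than one for $\Delta=2\eta$.

We require $\varrho'\le|a_*|/5$, and set $m=\frac45|a_*|$ and $y=4\sigma_c/m=5\sigma_c/|a_*|$. By
Lemma~\ref{lem:nu},
\begin{equation}\label{eta}
\eta\le\frac{\min(\alpha,|a_*|\sigma_c)}{\alpha f_\infty(a_*)+a_*^2}.
\end{equation}
This also holds for $\alpha=0$, where $\eta=0$.

\step1{Conditions (G1) and (G2)}
Take $t_0=0$ and $T'=2+y$. Under (G1), $\eta\le0.01$ and $y\le0.05$. Under (G2),
$\eta\le0.01\,e^{-8y/5}$. In both cases $2\eta T'\le0.05\,e^{-y}$. By convexity,
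\[
e^{2\eta T'}-1\le(e^{0.05}-1)\,e^{-y}<0.058\,e^{-y},
\]
and Lemma~\ref{lem:doeblin}(i) concludes.

\step2{Conditions (G3) and (G4)}
Here $\alpha>\alpha_c$. The solution $p$ itself solves \eqref{lin} with $\nu=\delta_0$ and $F=0$.
Lemma~\ref{lem:low}(i) thus gives $f(t)\ge\frac14e^{-1-y}$ for $1+y\le t\le s+T'$. By
Lemma~\ref{lem:liquid}, there is a time $t_0$, independent of $p$, such that
$D(t)=\alpha f(t)\ge d/2$ on $[t_0,s+T']$.

Let $u=\erfc(\sigma_c/\sqrt{2d})\in(0,1)$. By \eqref{eta} and Lemma~\ref{lem:liquid},
$\eta\le|a_*|\sigma_c/(d+a_*^2)$. Under (G4) this gives $\eta\le u/20$. The same is true under
(G3), since then $\sqrt d\ge99\,\sigma_c$, $u\ge\frac12$ and
$\eta\le\sigma_c/(2\sqrt d)\le0.01$. Hence
\[
e^{4\eta}-1\le(e^{0.2}-1)\,u<0.23\,u,
\]
and Lemma~\ref{lem:doeblin}(ii) concludes, with $T'=2$ and $D_0=d/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:slow}]
Let $q$ and $S$ be associated with $p_\epsilon$, and put $\omega=L_{\gd}\,\epsilon$. Then
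$|\dot a|\le\omega$, and the source in Lemma~\ref{lem:dev} satisfies $\|F\|\le C\omega$. Since
$\|q\|\le2$, it suffices to prove \eqref{main} when $\omega$ is smaller than a fixed positive
constant. By \eqref{crude}, for every $T>0$ there is $C_T\ge1$ such that
\begin{equation}\label{window}
\|S(t,s)\|_0\le C_T,\qquad\|q(t)\|\le\|S(t,s)\|_0\,\|q(s)\|+C_T\,\omega
\qquad(0\le t-s\le T).
\end{equation}

\step1{A trapping neighborhood}
Take $T,\varrho,k$ from Lemma~\ref{lem:local} and set $\delta=\varrho/(2C_T)$. Assume
$\omega T\le\varrho$ and $C_T\,\omega\le(1-k)\delta$. If $\|q(s)\|\le\delta$, then \eqref{window}
gives $\|q\|\le\varrho$ on $[s,s+T]$. Hence $\|S(s+T,s)\|_0\le k$, and \eqref{window} now gives
$\|q(s+T)\|\le\delta$. By induction, if $\|q(t_*)\|\le\delta$ for some $t_*$, then
\begin{equation}\label{iter}
\|S(t_*+(n+1)T,\,t_*+nT)\|_0\le k\qquad\text{for all }n\ge0.
\end{equation}

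\step2{Entering the neighborhood}
In the first case of \eqref{hyp} we take $t_*=0$. In the second case we apply
Lemma~\ref{lem:global} with $a_*=\gd(0)$. Choose an integer $n$ with $2(k')^n\le\delta/2$, and set
$t_*=t_0+nT'$. If $\omega t_*\le\varrho'$ and $C_{t_*}\omega\le\delta/2$, then
\[
\|q(t_*)\|\le(k')^n\|q(t_0)\|+C_{t_*}\omega\le\delta .
\]

\step3{Conclusion}
In both cases $t_*$ is independent of $\epsilon$ and of the solution. From \eqref{iter} and
\eqref{crude} we obtain, for $\omega$ small,
\begin{equation}\label{decay}
\|S(t,s)\|_0\le Ce^{-b(t-s)}\qquad\text{for all }0\le s\le t,
\end{equation}
with $b=-T^{-1}\log k$. Since $q(0)$ and $F$ have mass zero, \eqref{main} follows from
$q(t)=S(t,0)q(0)+\int_0^tS(t,r)F(r)\,dr$.
\end{proof}

\begin{corollary}\label{cor}
Let $\alpha\ge0$.
\begin{itemize}
\item[(i)] For every constant shear rate $a\in\cA$, the state $p_\infty^a$ is locally
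exponentially stable for \eqref{HL}. If $a\in\cG$, it attracts all solutions exponentially fast.
\item[(ii)] Let $\gd$ be Lipschitz with values in a compact interval of $\cA$, and assume
$\gd(\theta_0)\in\cG$ for some $\theta_0\ge0$. Then, for every $\theta_1>\theta_0$ and uniformly
in $p_0$,
\begin{equation}\label{late}
\sup_{\theta\ge\theta_1}\big\|p_\epsilon(\theta/\epsilon)-p_\infty^{\gd(\theta)}\big\|
\le C\epsilon .
\end{equation}
\item[(iii)] Let $\alpha>\alpha_c$, and let $\gd$ be bounded and Lipschitz with $\gd(0)=0$. Then
\eqref{late} holds, uniformly in $p_0$, for every $\theta_1$ such that $\gd\not\equiv0$ on
$[0,\theta_1]$.
\end{itemize}
\end{corollary}

\begin{proof}
Statement (i) is the case $L_{\gd}=0$ of the theorem. For (ii), apply the theorem from the time
$\theta_0$. In (iii), there is $\theta_0<\theta_1$ such that $\gd(\theta_0)$ is nonzero and
satisfies (G4), so (ii) applies.
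\end{proof}

\section{Macroscopic limit}\label{sec:macro}

Throughout this section, the assumptions of Theorem~\ref{th:slow} are in force and $p_0$ has a
finite first moment. We denote by $f_\epsilon$ and $\tau_\epsilon$ the fluidity and the stress of
$p_\epsilon$. The functions $f_\infty$, $\tau_\infty$ and $\kappa$ are those of
Lemma~\ref{lem:stat}. The macroscopic equations are supplied with arbitrary initial values
independent of $\epsilon$.

\begin{theorem}\label{th:mac1}
Let $\alpha\ge0$. Let $\tau^*_\epsilon$ solve
\begin{equation}\label{mac1}
\epsilon\frac{d\tau^*_\epsilon}{d\theta}=-\tau^*_\epsilon+\tau_\infty(\gd),
\end{equation}
and let $(\tau^{**}_\epsilon,f^{**}_\epsilon)$ solve
\begin{equation}\label{mac2}
\left\{
\begin{aligned}
\epsilon\frac{d\tau^{**}_\epsilon}{d\theta}&=-\kappa(\gd)\,f^{**}_\epsilon\,\tau^{**}_\epsilon+\gd,\\
\epsilon\frac{df^{**}_\epsilon}{d\theta}&=-f^{**}_\epsilon+f_\infty(\gd).
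\end{aligned}
\right.
\end{equation}
There exist $b,C>0$ such that, for all $\epsilon>0$ and $\theta\ge0$,
\[
\Big|\tau_\epsilon\Big(\frac\theta\epsilon\Big)-\tau^*_\epsilon(\theta)\Big|
+\Big|\tau_\epsilon\Big(\frac\theta\epsilon\Big)-\tau^{**}_\epsilon(\theta)\Big|
+\Big|f_\epsilon\Big(\frac\theta\epsilon\Big)-f^{**}_\epsilon(\theta)\Big|
\le C\big(e^{-b\theta/\epsilon}+\epsilon\big).
\]
\end{theorem}

\begin{proof}
We express all functions in the time $t=\theta/\epsilon$, and evaluate $f_\infty$, $\tau_\infty$
and $\kappa$ at $a(t)=\gd(\epsilon t)$. The constant $b$ may decrease from line to line. We use
the following consequence of the variation of constants formula. Suppose that $y(0)$ is bounded
independently of $\epsilon$ and that, for some $\beta_0>0$ and $j\in\{1,2\}$,
\begin{equation}\label{ode}
|\dot y+\beta(t)y|\le C(e^{-bt}+\epsilon^j),\qquad\int_s^t\beta\ge\beta_0(t-s)-C .
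\end{equation}
Then $|y(t)|\le C(e^{-bt}+\epsilon^j)$.

Let $q=p_\epsilon-p_\infty^{a(t)}$. Lemma~\ref{lem:tau} and \eqref{tauinf} give
\begin{equation}\label{taueq}
\dot\tau_\epsilon+\tau_\epsilon=\tau_\infty+\pair{\sigma(1-\chi)}q .
\end{equation}
By \eqref{main} and $|\dot a|\le C\epsilon$, each of $\tau_\epsilon-\tau_\infty$,
$\tau^*_\epsilon-\tau_\infty$ and $f^{**}_\epsilon-f_\infty$ satisfies \eqref{ode} with $\beta=1$
and $j=1$. Moreover $|f_\epsilon-f_\infty|\le\|q\|$.

It remains to treat $y=\tau^{**}_\epsilon-\tau_\infty$. Since $a=\kappa f_\infty\tau_\infty$,
\[
\dot y+\kappa f^{**}_\epsilon\,y
=\kappa\,\tau_\infty\,(f_\infty-f^{**}_\epsilon)-\tau_\infty'\,\dot a .
\]
The second equation of \eqref{mac2} gives $f^{**}_\epsilon\ge\min_Kf_\infty-Ce^{-t}$, and $\kappa$
lies between two positive constants on $K$. Hence \eqref{ode} holds with
$\beta=\kappa f^{**}_\epsilon$ and $j=1$. The triangle inequality concludes the proof.
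\end{proof}

For a smoother shear rate, the term of order $\epsilon$ can be identified.

\begin{theorem}\label{th:mac2}
Let $\alpha\ge0$, and assume in addition that $\ddot\gamma$ is Lipschitz. There is a smooth map
$\cA\ni a\mapsto r_a\in L^1_0\setminus\{0\}$ such that $\cL_ar_a=\partial_ap_\infty^a$ and, for
some $b,C>0$ and all $\epsilon>0$ and $\theta\ge0$,
\begin{equation}\label{second}
\big\|p_\epsilon(\theta/\epsilon)-p_\infty^{\gd(\theta)}
-\epsilon\,\ddot\gamma(\theta)\,r_{\gd(\theta)}\big\|
\le C\big(e^{-b\theta/\epsilon}+\epsilon^2\big).
\end{equation}
Set $\tau_1(a)=\pair{\sigma(1-\chi)}{r_a}$. The solution of
\begin{equation}\label{mac3}
\epsilon\frac{d\tau^\sharp_\epsilon}{d\theta}
=-\tau^\sharp_\epsilon+\tau_\infty(\gd)+\epsilon\,\tau_1(\gd)\,\ddot\gamma
\end{equation}
satisfies
$|\tau_\epsilon(\theta/\epsilon)-\tau^\sharp_\epsilon(\theta)|
\le C(e^{-b\theta/\epsilon}+\epsilon^2)$.
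\end{theorem}

\begin{proof}
We first construct $r_a$ and then estimate the remainder.

\step1{The corrector}
If $\alpha>0$, the operator $\cL_a:W^{2,1}\cap L^1_0\to L^1_0$ is invertible by
Theorem~\ref{th:lin}, and it depends smoothly on $a$. Thus $r_a=\cL_a^{-1}\partial_ap_\infty^a$ is
smooth with values in $W^{2,1}$.

If $\alpha=0$ and, say, $a>0$, let $\tilde r$ solve
$-a\tilde r'-\chi\tilde r=\partial_ap_\infty^a$ with $\tilde r=0$ on $(-\infty,0]$. This function
is linear on $[0,\sigma_c]$ and is a polynomial times $e^{-\sigma/a}$ beyond, so it is smooth in
$a$ with values in $L^1$. Integrating its equation gives $\pair\chi{\tilde r}=0$. Since
$\cL_ap_\infty^a=0$ in this case, we may take $r_a=\tilde r-(\int\tilde r)\,p_\infty^a$.

If $r_a$ vanished, so would $\partial_ap_\infty^a$. Differentiating the stationary equation in $a$
would then give $\partial_\sigma p_\infty^a=0$, which is impossible.

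\step2{The remainder}
The left-hand side of \eqref{second} is at most $2+C\epsilon$. We may therefore assume that
$\epsilon$ is small enough for \eqref{decay} to hold. By Lemma~\ref{lem:dev} and \eqref{def:L},
$\tilde q=q-\dot a\,r_{a(t)}$ solves \eqref{lin} with the same coefficients as $q$ and with the
source
\[
\tilde F=\alpha\,\dot a\,\pair\chi q\,\partial_\sigma^2r_a-\ddot a\,r_a-\dot a^2\,\partial_ar_a .
\]
The first term is absent if $\alpha=0$. This source has mass zero. Since $|\dot a|\le C\epsilon$
and $|\ddot a|\le C\epsilon^2$, estimate \eqref{main} gives
$\|\tilde F(t)\|\le C(e^{-bt}+\epsilon^2)$. Then \eqref{decay} yields \eqref{second}, with a
smaller $b$.

Finally, by \eqref{taueq} and \eqref{mac3}, the difference $y=\tau_\epsilon-\tau^\sharp_\epsilon$
solves $\dot y+y=\pair{\sigma(1-\chi)}{\tilde q}$ in the time $t$. It thus satisfies \eqref{ode}
with $j=2$.
\end{proof}

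We close with three comments. First, for $\alpha=0$ and $a>0$, Lemma~\ref{lem:stat} gives
\[
f_\infty(a)=\frac a{\sigma_c+a},\qquad
\tau_\infty(a)=a+\frac{\sigma_c^2}{2(\sigma_c+a)},\qquad
\kappa(a)=\frac2{1+(1+\sigma_c/a)^{-2}} .
\]
Equations \eqref{mac1} and \eqref{mac2} are then the two macroscopic models of~\cite{BLL}, and
Theorem~\ref{th:mac1} implies the error bound $C(1+1/\theta)\epsilon$ obtained there. The
interaction between blocks changes these three functions, but not the form of the equations. In
particular, the resemblance noted in~\cite{BLL} between \eqref{mac2} and the fluidity models
of~\cite{DAL} persists for every $\alpha$.

Second, neither the order in \eqref{main} nor the set $\cA$ can be improved. By \eqref{second},
for each $\theta>0$ the left-hand side of \eqref{main}, divided by $\epsilon$, tends to
$|\ddot\gamma(\theta)|\,\|r_{\gd(\theta)}\|$. This limit is positive whenever
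$\ddot\gamma(\theta)\ne0$. For $a=0$ and $\alpha\le\alpha_c$, the stationary states are all the
probability measures on $[-\sigma_c,\sigma_c]$. None of them is isolated, and the shear rate does
not determine the stress.

Third, assumption \eqref{hyp} is needed only to bring the solution into the trapping neighborhood.
The remaining question is whether $p_\infty^a$ attracts every solution when $a\ne0$ and
$a\notin\cG$. Theorem~\ref{th:lin} excludes linear instability for these parameters, but it does
not exclude periodic solutions far from equilibrium.

\end{document}
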